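# Short proofs of Panyushev's theorems on reachable elements and divisible orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that if $e$ is a root vector of a subalgebra $\mathfrak{sl}_3\subset\mathfrak g$, then its centraliser is generated by its degree zero part and two elements of degree one. We prove this in a few lines by comparing the lengths of four vectors. With one convexity argument added, the same inequality gives a classification-free proof of his conjecture on all reachable elements. We also shorten the classification of divisible orbits in the classical Lie algebras.

## 1. Results

Let $\mathfrak g$ be a semisimple Lie algebra over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$; the element $h$ is called a *characteristic* of $e$. All modules are finite-dimensional. For a module $V$, put
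$$V(i)=\{v: hv=iv\},\qquad V^e=\ker e,\qquad V^e(i)=V^e\cap V(i).$$
Thus $\mathfrak g^e=\bigoplus_{i\ge0}\mathfrak g^e(i)$ is the centraliser of $e$. Put $\mathfrak g^e_{nil}=\bigoplus_{i\ge1}\mathfrak g^e(i)$.

A nilpotent orbit is *low-$A_2$* if it contains a minimal nilpotent element of a subalgebra $\mathfrak{sl}_3\subset\mathfrak g$. Our main purpose is a short proof of the following theorem.

**Theorem A** (Panyushev [P, Theorem 4.4]). *If $e$ lies in a low-$A_2$ orbit, there are $e_1,e_2\in\mathfrak g^e(1)$ such that*
$$\mathfrak g^e(i)=[\mathfrak g^e(i-1),e_1]+[\mathfrak g^e(i-1),e_2]\qquad\text{for all } i\ge1.$$
*Consequently $\mathfrak g^e$ is generated by $\mathfrak g^e(0)$, $e_1$ and $e_2$; the algebra $\mathfrak g^e_{nil}$ is generated by $\mathfrak g^e(1)$; and $\mathfrak g^e_{nil}\subset[\mathfrak g^e,\mathfrak g^e]$.*

An element $e$ is *reachable* if $e\in[\mathfrak g^e,\mathfrak g^e]$. Our method extends to all such elements and all modules.

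**Theorem B.** *If $e$ is reachable, then for every $\mathfrak g$-module $V$,*
$$V^e(i)=\mathfrak g^e(1)\cdot V^e(i-1)\qquad\text{for all } i\ge1.$$
*In particular, $\mathfrak g^e_{nil}$ is generated by $\mathfrak g^e(1)$ and lies in $[\mathfrak g^e,\mathfrak g^e]$.*

The other principal theorem of [P] concerns *divisible* elements, those for which $h/2$ is again a characteristic.

**Theorem C** (Panyushev [P, Theorem 3.1]). *Let $\mathfrak g$ be $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, and let $e$ have Jordan type $\lambda$. Then $e$ is divisible if and only if*

1. *all parts of $\lambda$ are odd, and*
2. *in the case of $\mathfrak{so}(V)$, the number of parts lying in $\{4j-1,4j+1\}$ is even for each $j\ge1$.*

*The Jordan type belonging to $h/2$ is then obtained by replacing each part $2m+1\ge 3$ by the two parts $m+1$ and $m$.*

Since the parts are ordered, condition 2 says that each part $\lambda_{2k+1}>1$ is followed by a part in the same set $\{4j-1,4j+1\}$. This is how it is stated in [P].

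### Previous proofs

The proof of Theorem A in [P] realises all simple $SL_3$-modules in the algebra $\Bbbk[SL_3/U]$, where $U$ is a maximal unipotent subgroup. It presents this algebra as a hypersurface ring and shows that its $(U,U)$-invariants form a polynomial ring. It then extracts a monomial basis, a cyclic vector and a branching rule. A second route to the cyclic vector, [P2, Theorem 1.6], uses a multiplicity-one result and multiplication in $\Bbbk[G/U]$. These are the only proofs I know.

The last sentence of Theorem B is Conjecture 4.6 of [P], where Panyushev asks for a conceptual proof. It has been verified case by case: by Panyushev in type $A$ [P1], by Yakimova in types $B$, $C$, $D$ [Y], and by de Graaf's computer calculations in the exceptional types [G1, G2], together with [Y, Lemma 8] for degree one. These results do not provide the two generators of Theorem A.

### What is new

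- The proof of Theorem A (§2) uses only a scalar product and the integrality of the eigenvalues of $fe$. It needs no invariant theory, bases, weight multiplicities or branching rules.
- The proof of Theorem B (§3) uses no classification and no computer. To my knowledge it is the first such proof of the conjecture, and the statement for arbitrary $V$ is new.
- The proof of Theorem C (§4) treats all three types and both implications by one eigenvalue count. Panyushev uses this count for necessity in the orthogonal case. We observe that it is reversible. This makes the height formulas, the very even case and the matrix constructions unnecessary.

No result of [P] or [P2] is used below. The divisible orbits in exceptional types are read off in [P] from the list of weighted Dynkin diagrams. I do not revisit that list or the case checks based on it [P, Theorems 3.2 and 5.3].

The general tools are classical. Proving surjectivity by estimating an adjoint is the method of Hodge theory, and the nearest-point argument in §3 is in the spirit of Kempf's theory of instability [Ke].

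## 2. Proof of Theorem A

Let $V$ be an $\mathfrak{sl}_2$-module over $\mathbb Q$ or $\mathbb C$ with a positive definite scalar product (Hermitian over $\mathbb C$) in which $f$ is adjoint to $e$. Then $h$ is self-adjoint, so the spaces $V(i)$ are mutually orthogonal. The operator $fe$ is self-adjoint and has kernel $V^e$. By $\mathfrak{sl}_2$-theory, its nonzero eigenvalues are positive integers. Since $\|ew\|^2=\langle few,w\rangle$, we get
$$\|w\|\le\|ew\|\qquad\text{whenever } w\perp V^e. \tag{1}$$

In $\mathfrak{sl}_3$ take the matrix units $e_1=E_{12}$, $e_2=E_{23}$, $e=E_{13}$, their transposes $f_1,f_2,f$, and $h=[e,f]$. Then
$$[e,e_j]=0,\quad [h,e_j]=e_j,\quad [e,f_1]=-e_2,\quad [e,f_2]=e_1,\quad h=[e_1,f_1]+[e_2,f_2].$$

**Proposition 1.** *For every $\mathfrak{sl}_3$-module $V$ and every $i\ge1$,*
$$V^e(i)=e_1V^e(i-1)+e_2V^e(i-1).$$

*Proof.* The module $V$ is a direct sum of simple modules, each generated by a rational highest vector in a tensor power of $\Bbbk^3$. So we may work over $\mathbb Q$ and use the standard scalar product on these tensor powers. Transposed matrices then act by adjoint operators.

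The right side is contained in the left. Let $v\in V^e(i)$ be orthogonal to the right side. Different degrees are orthogonal, so $v\perp e_jV^e$, that is, $f_jv\perp V^e$ for $j=1,2$. By (1) and $ev=0$,
$$\|f_1v\|\le\|ef_1v\|=\|e_2v\|,\qquad \|f_2v\|\le\|ef_2v\|=\|e_1v\|.$$
Therefore
$$i\|v\|^2=\langle hv,v\rangle=\|f_1v\|^2-\|e_1v\|^2+\|f_2v\|^2-\|e_2v\|^2\le0,$$
and $v=0$. ∎

*Proof of Theorem A.* Triples whose elements $e$ are conjugate are themselves conjugate (Kostant; see [CM, §3.4]). So we may assume that $\{e,h,f\}$ is the triple above, inside $\mathfrak{sl}_3\subset\mathfrak g$. Proposition 1 with $V=\mathfrak g$ is the required formula. The three consequences follow by induction on $i$. ∎

## 3. All reachable elements: proof of Theorem B

The algebra, the triple and the module are defined over a finitely generated subfield of $\Bbbk$, which embeds in $\mathbb C$. The hypothesis and the conclusion are unaffected by field extension, so we may take $\Bbbk=\mathbb C$.

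Every compact subgroup of a complex semisimple group lies in a maximal one. Hence $\mathfrak g$ has a compact real form $\mathfrak u$ containing the standard $\mathfrak{su}_2$ of our triple. Let $x\mapsto x^*$ be the antilinear map equal to $-1$ on $\mathfrak u$. Then
$$[x,y]^*=[y^*,x^*],\qquad e^*=f,\qquad h^*=h.$$
By Weyl's unitary trick, every $\mathfrak g$-module has a Hermitian product in which $x^*$ is adjoint to $x$. On $\mathfrak g$ itself we use $\langle x,y\rangle=\kappa(x,y^*)$, where $\kappa$ is the Killing form.

Put $W=\mathfrak g^e(1)$. For $a\in W$ define
$$a'=[e,a^*],\qquad H(a)=[a,a^*]+[a',(a')^*].$$
The vector $a^*$ has weight $-1$ and is killed by $\operatorname{ad}f$. Hence $a'\in W$ and $[f,a']=a^*$. Also $(a')^*=-[f,a]$. It follows that, for $a,b\in W$,
$$a''=-a,\qquad \langle a',b'\rangle=\langle b,a\rangle,\qquad H(a')=H(a)=[f,[a,a']]. \tag{2}$$
Invariance of $\kappa$ gives
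$$\langle x,H(a)\rangle=\langle[x,a],a\rangle+\langle[x,a'],a'\rangle\qquad(x\in\mathfrak g). \tag{3}$$

In §2 we had $e_1'=-e_2$ and $H(e_1)=h$. The inequality used there now reads as follows.

**Lemma 2.** *Let $V$ be a $\mathfrak g$-module and $a\in W$. If $v\in V^e$ is orthogonal to $aV^e+a'V^e$, then $\langle H(a)v,v\rangle\le0$.*

*Proof.* Both $a^*v$ and $(a')^*v$ are orthogonal to $V^e$. By (1),
$$\|a^*v\|\le\|ea^*v\|=\|a'v\|,\qquad \|(a')^*v\|\le\|e(a')^*v\|=\|av\|.$$
Thus $\langle H(a)v,v\rangle=\|a^*v\|^2-\|av\|^2+\|(a')^*v\|^2-\|a'v\|^2\le0$. ∎

It remains to find a substitute for the identity $H(e_1)=h$.

**Lemma 3.** *If $e$ is reachable, then $h=\sum_jH(a_j)$ for finitely many $a_j\in W$.*

*Proof.* Let $C$ be the set of all finite sums of elements $H(a)$. It is a convex cone in the Euclidean space $\{x\in\mathfrak g:x^*=x\}$. It is closed, because it is generated by the compact set $\{H(a):\|a\|=1\}$, which by (2) and (3) lies in the hyperplane $\langle h,\cdot\rangle=2$.

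Let $p=\sum_jH(a_j)$ be the unique point of $C$ nearest to $h$, and put $d=p-h$. We must show that $d=0$. Minimality gives
$$\langle d,p\rangle=0,\qquad q(b):=\langle d,H(b)\rangle\ge0\quad\text{for all } b\in W.$$
By (2), $q$ is a positive semidefinite Hermitian form. So $W_0=\{b\in W:q(b)=0\}$ is a complex subspace, and it is stable under $b\mapsto b'$. Since $\sum_jq(a_j)=\langle d,p\rangle=0$, all the $a_j$ and $a_j'$ lie in $W_0$.

*Step 1: symmetry.* Let $\mathfrak r=\mathfrak g^e(0)$. This is the centraliser of the triple, so $\mathfrak r^*=\mathfrak r$, and $\mathfrak r$ is spanned by $\mathfrak r\cap\mathfrak u$. For $x\in\mathfrak r\cap\mathfrak u$ and real $t$, the automorphism $\exp(t\operatorname{ad}x)$ is an isometry, commutes with $*$ and fixes the triple. It therefore preserves $C$, fixes $p$ and preserves $q$. Differentiating, we obtain
$$[\mathfrak r,d]=0,\qquad[\mathfrak r,W_0]\subset W_0.$$

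*Step 2: $q=0$.* Let $b\in W$ be orthogonal to $W_0$. By (2), so is $b'$. The graded space $[a_j,\mathfrak g^e]+[a_j',\mathfrak g^e]$ has degree one component $[a_j,\mathfrak r]+[a_j',\mathfrak r]\subset W_0$. Hence this space is orthogonal to $b$ and $b'$. Lemma 2 for the adjoint module, summed over $j$, gives
$$\langle[p,b],b\rangle\le0,\qquad\langle[p,b'],b'\rangle\le0.$$
By (3),
$$0\le q(b)=\langle p,H(b)\rangle-\langle h,H(b)\rangle\le-2\|b\|^2.$$
Thus $b=0$, and so $W_0=W$.

*Step 3: $d=0$.* By Step 2 and (2), $d$ is orthogonal to $[f,[b,b']]$ for all $b\in W$. The map $(a,b)\mapsto[f,[a,b']]$ is sesquilinear, so polarisation gives $d\perp[f,[W,W]]$. By Step 1 we also have $d\perp[\mathfrak r,\mathfrak g]$.

Since $e$ is reachable and has degree two, $e\in[W,W]+[\mathfrak r,\mathfrak g^e(2)]$. As $f$ commutes with $\mathfrak r$,
$$h=-[f,e]\in[f,[W,W]]+[\mathfrak r,\mathfrak g].$$
Hence $\langle d,h\rangle=0$, and $\|d\|^2=\langle d,p\rangle-\langle d,h\rangle=0$. ∎

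*Proof of Theorem B.* Clearly $W\cdot V^e(i-1)\subset V^e(i)$. Let $v\in V^e(i)$ be orthogonal to this subspace. Then $v\perp aV^e$ for every $a\in W$. Lemmas 3 and 2 give
$$i\|v\|^2=\langle hv,v\rangle=\sum_j\langle H(a_j)v,v\rangle\le0,$$
so $v=0$. The assertions about $\mathfrak g^e_{nil}$ follow on taking $V=\mathfrak g$. ∎

**Remark.** Suppose $e$ is reachable in a semisimple subalgebra $\mathfrak s\subset\mathfrak g$ containing the triple. Theorem B for the $\mathfrak s$-module $\mathfrak g$ gives $\mathfrak g^e(i)=[\mathfrak s^e(1),\mathfrak g^e(i-1)]$ for $i\ge1$. If $e$ is a long root vector of $\mathfrak s=\mathfrak{sp}_4$, then $\mathfrak s^e(1)$ is spanned by two short root vectors with bracket $e$. So Theorem A holds verbatim with $\mathfrak{sp}_4$ in place of $\mathfrak{sl}_3$. An analogue of this kind is announced in [P, Remark 4.5], where the proof is described as much more involved and is omitted.

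## 4. Divisible orbits: proof of Theorem C

Call a partition of $\dim V$ *admissible* if it is the Jordan type of a nilpotent element of $\mathfrak g$. We use the standard description [CM, §5.1]. For $\mathfrak{sl}(V)$ every partition is admissible. For $\mathfrak{sp}(V)$ the condition is that odd parts have even multiplicity. For $\mathfrak{so}(V)$ it is that even parts have even multiplicity.

Two semisimple elements of $\mathfrak g$ with the same multiset of eigenvalues on $V$ are conjugate under $GL(V)$, $Sp(V)$ or $O(V)$, respectively. In the last two cases this holds because the form pairs the eigenspaces for $c$ and $-c$ perfectly and is nondegenerate on the kernel. These groups act on $\mathfrak g$ by automorphisms, so they permute the characteristics.

Write $S(n)=\{n-1,n-3,\dots,1-n\}$. We conclude that a semisimple element of $\mathfrak g$ is a characteristic if and only if its multiset of eigenvalues is $\bigsqcup_iS(\mu_i)$ for an admissible partition $\mu$. The eigenvalues determine $\mu$, which is the corresponding Jordan type.

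If $\lambda$ has an even part, then $h/2$ has the eigenvalue $1/2$ and is not a characteristic. Suppose that all parts are odd. We have
$$\tfrac12S(2m+1)=\{m,m-1,\dots,-m\}=S(m+1)\sqcup S(m).$$
So $h/2$ is a characteristic exactly when the partition $\mu$ described in the theorem is admissible.

- For $\mathfrak{sl}(V)$ there is no condition.
- For $\mathfrak{sp}(V)$ all multiplicities in $\lambda$ are even, hence so are those in $\mu$. Again there is no condition.
- For $\mathfrak{so}(V)$, a part $2j$ of $\mu$ arises once from each part $4j-1$ or $4j+1$ of $\lambda$, and in no other way. So admissibility is condition 2. ∎

### A commuting representative

The longer proof in [P] has a by-product, [P, Lemma 5.1]: an explicit $x\in\mathfrak g$ with characteristic $h/2$ and $[x,e]=0$. For completeness, here is a coordinate-free version of that construction.

In $\mathfrak{sl}(V)$ take $x=e^2$. In the other two cases, let $\dagger$ denote the adjoint for the bilinear form. Split the multiplicity spaces of the $\mathfrak{sl}_2$-module $V$ into hyperbolic planes and at most one line each. By conditions 1 and 2, $V$ becomes an orthogonal sum of a trivial module, on which we put $x=0$, and of pieces $A\oplus B$ with $A,B$ simple. These pieces are of two kinds.

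(a) *$A$ and $B$ are isotropic, of the same odd dimension.* Put $x=e^2$ on $A$ and $x=-e^2$ on $B$.

(b) *$A\perp B$, with $\dim A=4j+1$ and $\dim B=4j-1$.* Let $\varphi:A\to B$ be the $\Bbbk[e]$-linear map sending a lowest vector of $A$ to a chosen nonzero vector of $B(4-4j)$. Extend it by zero on $B$, and put $x=\varphi-\varphi^\dagger$. Then $x:A(n)\to B(n+4)$ is bijective whenever both spaces are nonzero. By transposition the same holds for $x:B(n)\to A(n+4)$.

In all cases $x\in\mathfrak g$, $[x,e]=0$ and $[h,x]=4x$. Moreover $x^n:V(-2n)\to V(2n)$ is bijective for every $n\ge1$. In (b), for the extreme value $n=2j$, this uses the fact that an even number of steps leads from $A$ back to $A$.

Thus the graded Jordan chains of $x$ are centred at degree zero, so there is a triple $\{x,h/2,y\}$ in $\mathfrak{sl}(V)$. In the symplectic and orthogonal cases, replacing $y$ by $(y-y^\dagger)/2$ puts the triple in $\mathfrak g$.
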